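\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tfs}{\mathrm{TFS}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}

\title[Recognizable evaluations of thin flat surfaces]
{Recognizable evaluations of thin flat surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov, Qi and Rozansky classified the evaluations of thin flat surfaces
that have finite-dimensional state spaces. Their generating series are the
fractions $P(T_1,T_2)/Q_1(T_1)Q_2(T_2)$. They correspond to commutative
Frobenius algebras with two marked generators, and in each dimension they
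fill the complement of a divisor in the dual tautological bundle over the
Hilbert scheme of the plane. We give a short, self-contained proof of this
classification. Both directions of the rationality criterion are read off
from a single coefficient identity. The assertion about the divisor is
deduced from the Jordan normal form, with no appeal to the irreducibility of
the Hilbert scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal construction~\cite{BHMV} builds state spaces out of a
multiplicative invariant of closed manifolds. For surfaces over a field,
these spaces are finite-dimensional exactly when the invariant has a rational
generating function~\cite{Kh}. Khovanov, Qi and Rozansky~\cite{KQR} studied
the version in which surfaces are glued along boundary intervals, and named
such surfaces \emph{thin flat}. This note gives a short proof of their
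classification of the theories with finite-dimensional state spaces.

\vspace{0.07in}

Fix a field $\kk$. An evaluation $\alpha$ attaches a scalar $\alpha_{\ell,g}$
to the connected oriented surface of genus $g$ with $\ell+1$ boundary circles.
It determines a state space $A_\alpha(n)$ for $n$ intervals and a series
\begin{equation*}
  Z_\alpha(T_1,T_2)=\sum_{\ell,g\ge 0}\alpha_{\ell,g}\,T_1^{\ell}T_2^{g}.
\end{equation*}
Regard $\alpha$ as the functional $x_1^{\ell}x_2^{g}\mapsto\alpha_{\ell,g}$ on
$\kk[x_1,x_2]$, and call it \emph{recognizable} if it vanishes on some ideal
of finite codimension. The classification has three parts.
\begin{itemize}
\item[(A)] Recognizability is equivalent to $\dim A_\alpha(1)<\infty$, to
$\dim A_\alpha(n)<\infty$ for every $n$, and to the existence of polynomials
$P,Q_1,Q_2$ over $\kk$ with
\begin{equation}\label{eq_fraction}
  Z_\alpha(T_1,T_2)=\frac{P(T_1,T_2)}{Q_1(T_1)\,Q_2(T_2)},
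  \qquad Q_1(0)\,Q_2(0)\neq 0 .
\end{equation}
\item[(B)] Recognizable evaluations with $\dim A_\alpha(1)=d$ correspond
bijectively to isomorphism classes of $d$-dimensional commutative algebras
equipped with a nondegenerate trace and an ordered pair of generators.
\item[(C)] Over $\C$ they also correspond to the points of
$\mcT_d^\vee\setminus D_d$. Here $\mcT_d^\vee$ is the dual tautological bundle
over the Hilbert scheme of $d$ points in the plane, and $D_d$, the zero locus
of the Gram determinant, is a divisor.
\end{itemize}
Parts (A) and (B) are Propositions~\ref{prop_main} and~\ref{prop_frob}. Part
(C) is Proposition~\ref{prop_bij} together with Corollary~\ref{cor_div}.

\vspace{0.07in}

For (A) we use that the numerator $P$ tests the two variables independently:
a relation in $x_i$ alone holds in $A_\alpha(1)$ if and only if $P$ has small
degree in $T_i$ (Proposition~\ref{prop_key}). Since this is an equivalence, the
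converse half of the rationality criterion needs no argument of its own. The
proof in~\cite{KQR} begins with the support of a finite scheme over an
algebraically closed field and refers to Fliess for the converse. Ours works
directly over $\kk$, and even over a commutative ring. The same two relations
give the finiteness of all state spaces, with no need for bases in a skein
category.

\vspace{0.07in}

The substantial point in (C) is that the Gram determinant does not vanish on a
whole component. In~\cite{KQR} this rests on the fact that a generic point of
the Hilbert scheme has a semisimple algebra, which is Fogarty's irreducibility
theorem~\cite{Fo}. We do not use that theorem, semisimple algebras, or a cover
by monomial charts. Once multiplication by $x_1$ is fixed, the remaining data
run over an open subset of a vector space, and it is enough to write down one
point there with determinant $\pm1$.

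\vspace{0.07in}

The rationality criterion for series in commuting variables goes back to
Fliess~\cite{F1,F2}, and in one variable to Kronecker. It can be reached
through matrix representations of series~\cite{BR}, or by combining
Kronecker's theorem with the finite dual of a tensor product~\cite{Sw}. Closest
to our treatment is Norton~\cite{No}, who analyses the product of a polynomial
and a generating series in $N$ variables by splitting it into $2^N$ parts. See
also~\cite{BBF} for multidimensional recurrences and~\cite{M} for Hankel
operators and Gorenstein algebras. Our coefficient identity is the classical
link between recurrences and denominators. The simplification lies in using it
as an equivalence, one variable at a time; this is elementary enough that it
may be known to specialists.

Trading holes and handles for relations is taken from~\cite{Kh,KQR}, and the
short verification of (B) is the one in~\cite{KQR}. Moving a matrix inside the
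centralizer of another until it has a cyclic vector is the idea of Guralnick's
proof~\cite{G} of the Motzkin--Taussky theorem~\cite{MT}. We apply it to
algebras with a trace.

\section{Thin flat surfaces and their state spaces}

\subsection{The category and its morphisms}\label{subsec_cat}

An object $n\in\Z_+=\{0,1,2,\dots\}$ of $\tfs$ stands for $n$ numbered
oriented intervals. A morphism $n\to m$ is a compact oriented surface without
closed components, together with $n$ incoming and $m$ outgoing disjoint
parametrized intervals in its boundary. Outgoing intervals carry the boundary
orientation and incoming ones the opposite orientation. Surfaces are taken up
to oriented diffeomorphisms respecting the intervals, and are composed by
gluing. Reversing the orientation turns $S\colon n\to m$ into
$\overline S\colon m\to n$.

In~\cite{KQR} these surfaces are drawn immersed in a strip, and the immersion
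is then forgotten. This gives the same category, because each component is a
disk with untwisted bands attached. Generators and relations for $\tfs$, which
we will not need, can be found in~\cite{HR}.

A component is \emph{floating} if it contains none of the intervals. A surface
is \emph{viewable} if none of its components is floating. A \emph{hole} is a
boundary circle containing none of the intervals.

\vspace{0.1in}

Our only topological input is the classification of surfaces, in the following
form: if two compact connected oriented surfaces have the same genus, then any
orientation-preserving diffeomorphism of their boundaries extends to the
surfaces~\cite[Chapters 8 and 9]{H}. Hence a viewable surface $0\to n$ is
determined by
\begin{itemize}
\item the permutation taking each interval to the next one along the boundary,
\item the partition of the intervals among the components,
\item the number of holes and the genus of each component.
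\end{itemize}
For fixed $n$ the first two items have finitely many values. So only finitely
many viewable surfaces $0\to n$ satisfy given bounds on holes and genus.

\subsection{State spaces}

Put $R=\kk[x_1,x_2]$ and let $\alpha\colon R\to\kk$ be linear. Evaluate the
connected floating surface of genus $g$ with $\ell+1$ boundary circles to
$\alpha_{\ell,g}=\alpha(x_1^\ell x_2^g)$, and extend multiplicatively to
disjoint unions. Let $V_n$ be the vector space freely spanned by the viewable
surfaces $0\to n$. The \emph{state space} $A_\alpha(n)$ is the quotient of
$V_n$ by the radical of the symmetric form
\begin{equation*}
  (S,S')=\alpha(\overline{S'}S).
\end{equation*}
A morphism $W\colon n\to m$ acts from $V_n$ to $V_m$: glue on $W$ and evaluate
the floating components. Since $(WS,S')=(S,\overline WS')$, this action
preserves radicals. Thus $n\mapsto A_\alpha(n)$ is a functor from $\tfs$ to
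vector spaces.

\vspace{0.1in}

{\it Holes and handles.} The \emph{syntactic ideal}
\begin{equation*}
  I_\alpha=\{f\in R \mid \alpha(fh)=0 \text{ for all } h\in R\}
\end{equation*}
is the largest ideal of $R$ on which $\alpha$ vanishes. For a component $c$ of
a viewable surface $S\colon 0\to n$, let $S_c(x_1^\ell x_2^g)$ be the result of
adding $\ell$ holes and $g$ handles to $c$. Define $S_c(f)\in V_n$ for $f\in R$
by linearity.

\begin{prop}\label{prop_skein}
If $f\in I_\alpha$, then $S_c(f)=0$ in $A_\alpha(n)$. Moreover,
$A_\alpha(1)\cong R/I_\alpha$.
\end{prop}

\begin{proof}
Take any viewable $S'\colon0\to n$. Suppose that the component of
$\overline{S'}S$ containing $c$ has genus $g$ and $\ell+1$ boundary circles,
and that the other components together evaluate to $a$. Then
$(S_c(f),S')=a\,\alpha(fx_1^\ell x_2^g)$, which is zero for $f\in I_\alpha$.

A viewable surface $0\to1$ is a disk with $\ell$ holes and $g$ handles added.
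Sending it to $x_1^\ell x_2^g$ identifies $V_1$ with $R$. When two such
surfaces are glued, their numbers $\ell$ and $g$ add. The form on $V_1$ is
therefore $(f,h)=\alpha(fh)$, and its radical is $I_\alpha$.
\end{proof}

In particular, $\dim A_\alpha(1)$ is the rank of the Hankel matrix
$(\alpha_{\ell+\ell',g+g'})$, whose rows are indexed by $(\ell,g)$ and columns
by $(\ell',g')$.

\section{Recognizable series}\label{sec_rec}

\subsection{Numerators and relations}

For a power series $F$, write $\deg_iF$ for the supremum of the exponents of
$T_i$ occurring in $F$, with $\deg_i0=-\infty$. A series is a polynomial
precisely when $\deg_1F<\infty$ and $\deg_2F<\infty$.

\begin{prop}\label{prop_key}
Let $U_1,U_2$ be monic one-variable polynomials of degrees $r_1,r_2\ge0$. Put
\begin{equation*}
  Q_i(T)=T^{r_i}U_i(1/T),\qquad P=Q_1(T_1)\,Q_2(T_2)\,Z_\alpha .
\end{equation*}
Then, for each $i$, we have $U_i(x_i)\in I_\alpha$ if and only if
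$\deg_iP<r_i$.
\end{prop}

\begin{proof}
By symmetry take $i=1$. Write $U_1(t)=\sum_ju_jt^{r_1-j}$, so that
$Q_1(T)=\sum_ju_jT^j$. For $\ell,g\ge0$, the coefficient of
$T_1^{r_1+\ell}T_2^g$ in $Q_1(T_1)Z_\alpha$ is
\begin{equation*}
  \sum_{j=0}^{r_1}u_j\,\alpha_{r_1+\ell-j,\,g}
  =\alpha\bigl(U_1(x_1)\,x_1^\ell x_2^g\bigr).
\end{equation*}
Hence $U_1(x_1)\in I_\alpha$ if and only if $\deg_1(Q_1(T_1)Z_\alpha)<r_1$.
Since $Q_2(0)=1$, the factor $Q_2(T_2)$ is invertible in $\kk[[T_2]]$, and
multiplying by it does not change $\deg_1$.
\end{proof}

\begin{prop}\label{prop_main}
For an evaluation $\alpha$ over any field, these conditions are equivalent:
\begin{enumerate}
\item $A_\alpha(n)$ is finite-dimensional for every $n$;
\item $A_\alpha(1)$ is finite-dimensional, that is, the Hankel matrix has
finite rank;
\item $\alpha$ is recognizable;
\item $I_\alpha$ contains $U_1(x_1)$ and $U_2(x_2)$ for some monic polynomials
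$U_1,U_2$;
\item $Z_\alpha$ has the form \eqref{eq_fraction}.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). Conditions (2) and (3) are equivalent because
$A_\alpha(1)\cong R/I_\alpha$ and $I_\alpha$ is the largest ideal in
$\ker\alpha$. They imply (4), since the powers of $x_i$ are then linearly
dependent modulo $I_\alpha$.

Proposition~\ref{prop_key} shows that (4) and (5) are equivalent. Given (4), it
says that $P$ is a polynomial. Given (5), rescale so that $Q_i(0)=1$, choose
$r_i>\max(\deg Q_i,\deg_iP)$, and apply it to $U_i(t)=t^{r_i}Q_i(1/t)$.

Finally assume (4), with $r_i=\deg U_i$. A viewable surface with at least $r_1$
holes on a component $c$ can be written as $S_c(x_1^{r_1})$. The relation
$S_c(U_1(x_1))=0$ of Proposition~\ref{prop_skein} expresses it through surfaces
with fewer holes on $c$ and all other data unchanged. Likewise $U_2$ lowers the
genus. So $A_\alpha(n)$ is spanned by the surfaces whose components have fewer
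than $r_1$ holes and genus less than $r_2$. By Section~\ref{subsec_cat} these
are finite in number, which gives (1).
\end{proof}

Thus a recognizable evaluation defines a functor from $\tfs$ to
finite-dimensional vector spaces. The condition on constant terms in
\eqref{eq_fraction} costs nothing: if $T_i$ divides $Q_i$, then it divides
$P=Q_1Q_2Z_\alpha$ and can be cancelled.

\vspace{0.1in}

{\it Remark:} The last step used only the relations $S_c(f)=0$ for
$f\in I_\alpha$. These define the skein category of~\cite{KQR}, where bending
intervals identifies morphisms $m\to n$ with morphisms $0\to m+n$. Hence the
hom spaces of that category are finite-dimensional. So are those of its
additive Karoubi envelope and of the quotients by negligible morphisms.

\vspace{0.1in}

{\it Example:} For $Z_\alpha=1$ the space $A_\alpha(1)$ is a line. In $V_2$, a
pair of disks and a single strip have Gram matrix
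$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. So
$\dim A_\alpha(2)\ge2$, and the functor is not monoidal.

\subsection{Frobenius algebras}\label{subsec_frob}

A $d$-dimensional commutative algebra with an ordered pair of generators is, up
to isomorphism, the quotient $R/I$ for a unique ideal $I$ of codimension $d$.
A linear functional $\lambda$ on $R/I$ is a \emph{nondegenerate trace} if the
form $(a,b)\mapsto\lambda(ab)$ is nondegenerate. The objects in (B) are thus
the pairs $(I,\lambda)$ with $\lambda$ nondegenerate. Let $\Rec_d$ be the set
of evaluations with $\dim R/I_\alpha=d$.

\begin{prop}\label{prop_frob}
Pulling $\lambda$ back to $R$ is a bijection from the set of pairs
$(I,\lambda)$, with $I$ of codimension $d$ and $\lambda$ nondegenerate, onto
$\Rec_d$.
\end{prop}

\begin{proof}
Let $\lambda$ be any functional on $R/I$, and let $\alpha$ be its pullback.
Then $I\subset I_\alpha$, and the radical of the form $\lambda(ab)$ is
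$I_\alpha/I$. So $\lambda$ is nondegenerate exactly when $I=I_\alpha$. The
inverse map therefore sends $\alpha$ to $I_\alpha$ together with the functional
induced on $R/I_\alpha$.
\end{proof}

\section{Recognizable series on the Hilbert scheme}\label{sec_hilb}

In this section $\kk$ is $\C$ or any other algebraically closed field.

\vspace{0.1in}

{\it The dual tautological bundle.} Let $H^d$ be the Hilbert scheme of ideals
of codimension $d$ in $R$, and let $\mcT_d$ be the bundle on it with fiber
$R/I$. We use only their defining property~\cite[Chapter~1]{Na}: a morphism
$B\to H^d$ amounts to a sheaf of ideals in $\mcO_B[x_1,x_2]$ whose quotient is
locally free of rank $d$ over $\mcO_B$, and this quotient is the pullback of
$\mcT_d$. As in~\cite{KQR}, we treat $H^d$ as a variety, that is, we take it
with its reduced structure. (It is in fact reduced~\cite{Fo}.) We do not assume
that it is irreducible.

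The points of the total space of $\pi\colon\mcT_d^\vee\to H^d$ are the pairs
$(I,\lambda)$ with $\lambda\in(R/I)^*$. In a local basis $e_1,\dots,e_d$ of
$\mcT_d$ set
\begin{equation*}
  \sigma(I,\lambda)=\det\bigl(\lambda(e_ie_j)\bigr)_{1\le i,j\le d}.
\end{equation*}
A change of basis multiplies this regular function by the square of the
determinant of the change. So $\sigma$ is a section of the line bundle
$\pi^*(\Lambda^d\mcT_d^\vee)^{\otimes2}$. Its zero set $D_d$ consists of the
pairs with $\lambda$ degenerate, equivalently with $I\ne I_\alpha$.
Proposition~\ref{prop_frob} now reads as follows.

\begin{prop}\label{prop_bij}
Pullback of functionals is a bijection
$\mcT_d^\vee\setminus D_d\lra\Rec_d$. \hfill$\square$
\end{prop}

{\it Remark:} The same map sends $D_d$ onto $\bigsqcup_{m<d}\Rec_m$. A preimage
of $\alpha\in\Rec_m$ is obtained by intersecting $I_\alpha$ with the ideals of
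$d-m$ distinct points outside its support.

\vspace{0.1in}

{\it The divisor.} Since $D_0$ is empty, assume that $d\ge1$.

\begin{prop}\label{prop_dense}
The complement of $D_d$ is dense in $\mcT_d^\vee$.
\end{prop}

\begin{proof}
Fix a point $p=(I,\lambda)$. Let $V=R/I$, and let $X$ be multiplication by
$x_1$ on $V$. The triples
\begin{equation*}
  (Y,v,\mu)\in\mathrm{End}(V)\times V\times V^*,\qquad XY=YX,
\end{equation*}
form a vector space. Let $E$ be its open subset on which the map
\begin{equation}\label{eq_cyclic}
  R\lra V,\qquad f\longmapsto f(X,Y)\,v,
\end{equation}
is onto. Over $E$, these maps present $\mcO_E\otimes V$ as a quotient of
$\mcO_E[x_1,x_2]$ by a sheaf of ideals, and $\mu$ is a functional on that
quotient. This defines a morphism $\varphi\colon E\to\mcT_d^\vee$. It takes the
value $p$ when $Y$ is multiplication by $x_2$, $v=1$ and $\mu=\lambda$.

Being open in a vector space, $E$ is irreducible. So if the open set
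$\varphi^{-1}(\mcT_d^\vee\setminus D_d)$ is nonempty, it is dense in $E$, and
$p$ lies in the closure of $\mcT_d^\vee\setminus D_d$. It remains to exhibit
one point of this set.

Put $X$ in Jordan form. Let $Y$ be obtained from $X$ by adding a scalar to each
block, so that different blocks get different eigenvalues. Then $Y$ commutes
with $X$. Its minimal polynomial has degree $d$, so $V$ has a basis of the form
$v,Yv,\dots,Y^{d-1}v$. Let $\mu$ be the last coordinate in this basis. Then
$(Y,v,\mu)\in E$, and the powers $1,x_2,\dots,x_2^{d-1}$ form a basis of $R$
modulo the kernel of \eqref{eq_cyclic}. Their Gram matrix has the entries
$\mu(Y^{i+j}v)$ for $0\le i,j<d$. These equal $0$ for $i+j<d-1$ and $1$ for
$i+j=d-1$, so the determinant is $\pm1$.
\end{proof}

\begin{cor}\label{cor_div}
The section $\sigma$ defines an effective Cartier divisor on the variety
$\mcT_d^\vee$, with support $D_d$. In particular, $D_d$ has pure codimension
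one.
\end{cor}

\begin{proof}
By Proposition~\ref{prop_dense}, $\sigma$ does not vanish identically on any
irreducible component. Locally it is therefore not a zero divisor. The set
$D_d$ is nonempty, as it contains the zero section, and its codimension is given
by Krull's principal ideal theorem.
\end{proof}

This completes the proof of (A), (B) and (C).

\section{Variations}

\subsection{Closed surfaces}

Enlarge $\tfs$ by allowing circles as objects and closed surfaces as
components. Let the connected floating surface of genus $g$ with $\ell$
boundary circles evaluate to $\beta(x_1^\ell x_2^g)$. The proof of
Proposition~\ref{prop_skein} identifies the state space of one circle with
$R/I_\beta$, and the reduction of holes and handles is unchanged. Hence all
state spaces are finite-dimensional if and only if $Z_\beta$ has the form
\eqref{eq_fraction}. This recovers the criterion of~\cite[Section~5.1]{KQR}.

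\subsection{Ground rings and more variables}

The proof of Proposition~\ref{prop_key} is valid over any commutative ring. So
is Proposition~\ref{prop_main}, with finite generation of the modules in place
of finite dimension, the mention of Hankel rank omitted, and $Q_i(0)$ required
to be invertible. The only change is that the monic relations in (4) now come
from the Cayley--Hamilton theorem.

Proposition~\ref{prop_key} also holds for $R=\kk[x_1,\dots,x_N]$. In its proof,
replace $Q_2(T_2)$ by the product of the $Q_j(T_j)$ with $j\ne1$. Modulo monic
relations $U_i(x_i)$ the algebra $R$ is spanned by finitely many monomials, so
$\alpha$ is recognizable if and only if
\begin{equation*}
  Z_\alpha=\frac{P(T_1,\dots,T_N)}{Q_1(T_1)\cdots Q_N(T_N)}
\end{equation*}
with polynomials $P$ and $Q_i$ satisfying $Q_i(0)\neq0$.
Propositions~\ref{prop_frob} and~\ref{prop_bij} carry over as well.

\vspace{0.1in}

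Proposition~\ref{prop_dense} does not. Its proof uses that the commutation
condition becomes linear once $X$ is fixed, and the statement is false for
$N=4$. The Hilbert scheme of $8$ points in $\C^4$ has an irreducible component
consisting of local algebras with Hilbert function $(1,4,3)$~\cite{CEVV}. The
maximal ideal $\mathfrak m$ of such an algebra satisfies $\mathfrak m^3=0$ and
$\dim\mathfrak m^2=3$. For every $\lambda$, the space
$\mathfrak m^2\cap\ker\lambda$ is then a nonzero ideal killed by $\lambda$. Thus
$D_8$ contains an entire component of $\mcT_8^\vee$, and is not a divisor.

\end{document}
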